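\documentclass[a4paper,10pt]{article}
\usepackage{amssymb, amsmath, amsthm, enumerate}

\newcommand\Tr{\operatorname{Tr}}
\newcommand\Ric{\operatorname{Ric}}
\newcommand\ad{\operatorname{ad}}
\newcommand\sgn{\operatorname{sgn}}
\newcommand\id{\mathrm{id}}
\renewcommand\a{\alpha}
\renewcommand\b{\beta}
\newcommand\<{\langle}
\renewcommand\>{\rangle}
\newcommand\g{\mathfrak{g}}
\newcommand\hg{\hat{\mathfrak{g}}}
\newcommand\n{\mathfrak{n}}
\newcommand\tn{\tilde{\mathfrak{n}}}
\newcommand\ag{\mathfrak{a}}
\newcommand\kg{\mathfrak{k}}
\newcommand\mg{\mathfrak{m}}
\newcommand\wg{\mathfrak{w}}
\newcommand\cJ{\mathcal{J}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}

\begin{document}

\title{Homogeneous manifolds which are harmonic to a finite order
\footnote{2020 \emph{Mathematics Subject Classification.} Primary: 53C30, 53C25.}}
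\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Harmonicity of a Riemannian manifold amounts to an infinite sequence of curvature identities, the Ledger
conditions. We prove that a homogeneous manifold of nonpositive curvature which satisfies the first four of
them is flat or is a Damek-Ricci space, whatever its dimension. The number four is optimal: the first three
conditions admit, up to scaling, exactly three more spaces, the noncompact symmetric spaces of type $E_8$.
If only the scalar curvature is assumed nonpositive, then the first $\max(3,n-2)$ conditions suffice in dimension $n$.
\end{abstract}

\section{Introduction}\label{s:intro}

For a unit vector $X$ tangent to a Riemannian manifold $M^n$ at a point $x$, denote by $V_{x,X}(t)$ the
density of the volume in geodesic polar coordinates about $x$, at the point $\exp_x(tX)$. The manifold is
\emph{harmonic} when this function of $t$ is the same for all $x$ and $X$. We study the corresponding condition
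of finite order.

\begin{definition*}
The manifold $M^n$ is \emph{harmonic to order $2k$} if the Taylor polynomial of degree $2k$ of
$t^{1-n}V_{x,X}(t)$ at $t=0$ is the same for all $x$ and all unit vectors $X$.
\end{definition*}

In terms of curvature, this means that the first $k$ \emph{Ledger conditions} hold \cite[Ch.~6]{B}. Put
$R_X=R(\cdot,X)X$ and $R'_X=(\nabla_XR)(\cdot,X)X$. Then $M$ is harmonic to order $2$, $4$ or $6$ when,
respectively, the first one, the first two or all three of the functions
\begin{equation}\label{eq:ledger}
\Tr R_X,\qquad \Tr R_X^2,\qquad 32\Tr R_X^3-9\Tr (R'_X)^2
\end{equation}
are constant on the unit tangent bundle. Order $2$ is the Einstein condition, and order $4$ is also known as the
$2$-stein condition.

Besides the two-point homogeneous spaces, there are the harmonic manifolds found in \cite{DR}. Up to scaling,
a \emph{Damek-Ricci space} is a simply connected Lie group with a left invariant metric, whose Lie algebra is an
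orthogonal sum $\mathbb{R}A\oplus\mathfrak{u}\oplus\mathfrak{z}$ such that $\|A\|=1$,
$\ad_A$ equals $\frac12\id$ on $\mathfrak u$ and $\id$ on $\mathfrak z$, and the operators $J_Z$ on $\mathfrak u$ given by
$\<J_ZX,Y\>=\<Z,[X,Y]\>$ satisfy $J_Z^2=-\|Z\|^2\id$ for all $Z\in\mathfrak z$. We allow $\mathfrak u=0$, so that all
noncompact rank-one symmetric spaces are included. Damek-Ricci spaces have nonpositive curvature \cite{BTV}.

The earlier results closest to ours are these.
\begin{enumerate}[(a)]
\item Nikolayevsky \cite{N} proved that a harmonic homogeneous manifold of nonpositive curvature is flat or
Damek-Ricci.
\item Heber \cite{H3} independently reached the same conclusion for all noncompact simply connected homogeneous
spaces which are Einstein and asymptotically harmonic. Together with Szab\'o's theorem \cite{Sz}, this classifies the
homogeneous harmonic spaces.
\item Druetta \cite{D1,D2} studied the $2$-stein condition on solvmanifolds of rank one. She showed that it
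characterizes Damek-Ricci spaces among Carnot solvmanifolds, in which $\ad_A$ is assumed from the outset to have the
eigenvalues $\frac12$ and $1$.
\item Carpenter, Gray and Willmore \cite{CGW} examined the first Ledger conditions on symmetric spaces.
\end{enumerate}
For recent work on the gap between the second and the third condition at the level of algebraic curvature tensors, see \cite{CS}.

The proofs of (a) and (b) use information of infinite order: they continue the volume density, or the mean curvature of
horospheres, into the complex domain and inspect the singularities. It is natural to ask how many Ledger conditions
are really needed. In the setting of (a) the answer does not depend on the dimension.

\begin{theorem}\label{t:1}
A homogeneous manifold of nonpositive sectional curvature is harmonic to order $6$ if and only if it is flat, or is a
Damek-Ricci space, or is homothetic to one of the symmetric spaces
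\begin{equation}\label{eq:e8}
E_{8(8)}/(\mathrm{Spin}(16)/\mathbb{Z}_2),\qquad E_{8(-24)}/(E_7\cdot \mathrm{SU}(2)),\qquad E_8(\mathbb{C})/E_8 .
\end{equation}
None of the spaces \eqref{eq:e8} is harmonic to order $8$.
\end{theorem}

\begin{corollary*}
A homogeneous manifold of nonpositive sectional curvature which is harmonic to order $8$ is flat or is a Damek-Ricci
space. The order $8$ cannot be lowered.
\end{corollary*}

With no hypothesis on the sectional curvature, we obtain a bound linear in the dimension. It contains the noncompact
part of Heber's classification of homogeneous harmonic spaces.

\begin{theorem}\label{t:2}
An $n$-dimensional homogeneous manifold of nonpositive scalar curvature which is harmonic to order $\max(6,2n-4)$ is
flat or is a Damek-Ricci space.
\end{theorem}

Two questions remain open. We do not know whether order $8$ is enough in Theorem~\ref{t:2}. Nor do we know whether
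a $2$-stein homogeneous manifold of nonpositive curvature must be locally symmetric or Damek-Ricci; Lemma~\ref{l:symmetric}
reduces this to solvmanifolds of rank one.

Section~\ref{s:plan} contains the reduction to solvable groups and an outline of the argument. The details are in
Section~\ref{s:proof}.

\section{Plan of the proof}\label{s:plan}

In both theorems the manifold is Einstein. If its scalar curvature is zero, then it is flat \cite{AK}, so we assume
that the scalar curvature is negative. By the theorems of B\"ohm and Lafuente \cite{BL1,BL2}, Lauret \cite{L} and
Heber \cite[Theorem 4.10]{H2}, a homogeneous Einstein manifold of negative scalar curvature is isometric to a simply
connected solvable Lie group $G$ with a left invariant metric of \emph{Iwasawa type}. This means that its Lie
algebra is an orthogonal sum $\g=\ag\oplus\n$, $\n=[\g,\g]$, where
\begin{enumerate}[(i)]
\item $\ag$ is abelian;
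\item $\ad_A$ is symmetric and nonzero for every nonzero $A\in\ag$;
\item $\ad_{A_0}$ is positive definite on $\n$ for some $A_0\in\ag$.
\end{enumerate}
We call $r=\dim\ag$ the \emph{rank}.

Let $r=1$. Following Druetta \cite{D1}, Nikolayevsky \cite{N} and Heber \cite{H3}, we look at a geodesic in the hyperbolic
plane spanned by $\ag$ and an eigenvector with the largest eigenvalue. Its Jacobi operator splits into blocks of sizes one
and two, and the functions \eqref{eq:ledger} become polynomials in one variable. The new point is that a certain fixed
linear combination of four of their coefficients is nonnegative on \emph{each} block of nonpositive curvature, and vanishes
only on the blocks of a Damek-Ricci space (Lemmas~\ref{l:blocks} and~\ref{l:rankone}). So no cancellation between
blocks can occur, however many there are.

For $r\ge2$ we show that $G$ is symmetric. Every root vector generates an action of $\mathfrak{sl}_2$
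(Lemma~\ref{l:Ezero}). This forces enough of the Jacobi identity on the double of $\g$ (Lemma~\ref{l:jacobi}) to make the
holonomy group intransitive on the unit sphere (Lemma~\ref{l:symmetric}). The last step, through the theorem of Berger and Simons,
is familiar from rank rigidity; see \cite{H1} for the homogeneous case. An inspection of root systems then gives the list
\eqref{eq:e8} (Lemma~\ref{l:list}).

For Theorem~\ref{t:2}, the additional Ledger conditions give $r=1$ and a system of quadratic equations for the multiplicities of
the eigenvalues (Lemma~\ref{l:traces}). The system implies that the ratio of the extreme eigenvalues is at most $7$
(Lemma~\ref{l:seven}). In that range a second combination of the same coefficients has a sign (Lemma~\ref{l:final}).

\section{Proof}\label{s:proof}

\subsection{Notation and basic facts}\label{ss:facts}

We identify $\ag^*$ with $\ag$. For $A\in\ag$, let $D_A$ be the restriction of $\ad_A$ to $\n$. There is an orthogonal
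decomposition $\n=\bigoplus_{\b\in\Delta}\n_\b$ into nonzero subspaces such that $D_A=\<\b,A\>\id$ on $\n_\b$. The elements of
$\Delta\subset\ag$ are the \emph{roots}, and $n_\b=\dim\n_\b$. We write $\a\parallel\b$ when $\a$ and $\b$ are proportional.

For $X\in\n$ define operators on $\n$ by $L_XY=[X,Y]$ and $J_XY=L_Y^tX$. Then $\<J_XY,Z\>=\<X,[Y,Z]\>$, so $J_X$ is
skew-symmetric. For $A\in\ag$ and $Y,Z\in\n$, with components $Y_\b,Z_\b\in\n_\b$, the Koszul formula gives
\begin{equation}\label{eq:nabla}
\nabla_A=0,\qquad \nabla_YA=-D_AY,\qquad
\nabla_YZ=\tfrac12\bigl([Y,Z]-L_Y^tZ-L_Z^tY\bigr)+\sum_\b\<Y_\b,Z_\b\>\b .
\end{equation}

Let $0\neq X\in\n_\a$, $L=L_X$ and $J=J_X$. The operators $L$, $L^t$ and $J$ send $\n_\b$ to $\n_{\b+\a}$, $\n_{\b-\a}$ and
$\n_{\a-\b}$, respectively. Hence
\begin{equation}\label{eq:rel}
JL=0,\qquad L^tJ=0,\qquad [D_A,L]=\<\a,A\>L,\qquad D_AJ+JD_A=\<\a,A\>J .
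\end{equation}
All three operators annihilate $X$ and preserve $\tn=\n\cap X^\perp$. Put
\begin{equation*}
S_X=\tfrac12(L+L^t-J),\qquad K_X=\tfrac12(L-L^t-J),\qquad E_X=[L,L^t]+J^tJ-2\|X\|^2D_\a .
\end{equation*}
The symmetric operator $E_X$ preserves every root space, and for $Y\in\n_\b$
\begin{equation}\label{eq:E}
\<E_XY,Y\>=\|L_X^tY\|^2+\|L_Y^tX\|^2-\|[X,Y]\|^2-2\<\a,\b\>\|X\|^2\|Y\|^2 .
\end{equation}
This expression is symmetric in $X$ and $Y$. For a unit vector $X\in\n_\a$ we denote by $e_X(\b)$ the trace of $E_X$ on $\n_\b$.

\begin{lemma}\label{l:facts} Let $0\ne X\in\n_\a$ and $A\in\ag$.

\emph{1.} The subalgebra $\ag\oplus\mathbb{R}X$ is totally geodesic. On its orthogonal complement $\tn$ we have $\nabla_X=K_X$ and
\begin{equation}\label{eq:R}
R_{A+X}=-(D_A+S_X)^t(D_A+S_X)+\tfrac12E_X .
\end{equation}

\emph{2.} If $G$ is harmonic to order $2k$, then for $j\le k$ the polynomial $P_{2j}(A)=\sum_\b n_\b\<\b,A\>^{2j}$ is a positive
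multiple of $\|A\|^{2j}$.

\emph{3.} If $G$ is Einstein and $\|X\|=1$, then $\sum_\b e_X(\b)(\b-\a)=0$.
\end{lemma}

\begin{proof}
1. All the claims but \eqref{eq:R} follow from \eqref{eq:nabla}; in particular $R_{A+X}$ preserves $\tn$. The usual formula for the
curvature of a left invariant metric (equation (3) of \cite{N}) can be rearranged as
\begin{multline*}
\<R_UY,Y\>=-\tfrac14\|[U,Y]+\ad_U^tY-\ad_Y^tU\|^2\\
+\tfrac12\bigl(\|\ad_U^tY\|^2+\|\ad_Y^tU\|^2-\|[U,Y]\|^2\bigr)-\<\ad_U^tU,\ad_Y^tY\>,
\end{multline*}
with transposes taken in $\g$. For $U=A+X$ and $Y\in\tn$ we have
\[
[U,Y]=(D_A+L)Y,\quad \ad_U^tY=(D_A+L^t)Y,\quad \ad_Y^tU=JY,\quad \ad_U^tU=\<\a,A\>X-\|X\|^2\a .
\]
So the first term equals $-\|(D_A+S_X)Y\|^2$. By \eqref{eq:rel}, the second one is
$\frac12\<([L,L^t]+J^tJ)Y,Y\>-\<\a,A\>\<LY,Y\>$. The last one is $\<\a,A\>\<LY,Y\>-\|X\|^2\<D_\a Y,Y\>$. This proves \eqref{eq:R}.

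2. For a unit vector $A$, the Jacobi operator $R_A=-\ad_A^2$ is parallel along the geodesic $\exp(tA)$. Therefore
\[
t^{1-n}V_{e,A}(t)=\prod_\b\Bigl(\frac{\sinh\<\b,A\>t}{\<\b,A\>t}\Bigr)^{n_\b}.
\]
Take the logarithm, and recall that the coefficient of $t^{2j}$ in $\log(t^{-1}\sinh t)$ is nonzero for every $j\ge1$.

3. Let $-c$ be the Einstein constant and $H=\sum n_\b\b$. Then $\Tr D_AD_\a=c\<\a,A\>$. Since $R_XA=-\<\a,A\>\a$, formula \eqref{eq:R} gives
$-c=\Ric(X,X)=\frac14\|J\|^2-\frac12\|L\|^2-\<\a,H\>$. On the other hand, by \eqref{eq:rel},
\[
\Tr E_X=\|J\|^2-2\<\a,H\>,\qquad \Tr D_AE_X=\<\a,A\>\bigl(\|L\|^2+\tfrac12\|J\|^2-2c\bigr).
\]
Thus $\Tr D_AE_X=\<\a,A\>\Tr E_X$ for all $A$, which is the claim.
\end{proof}

\subsection{Rank one}\label{ss:rankone}

Let $r=1$. Choose the unit vector $A\in\ag$ for which $D=D_A$ is positive definite, and regard the roots as the eigenvalues of $D$.
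Given a unit vector $X\in\n_\a$, formula \eqref{eq:nabla} shows that there is a geodesic with the velocity $qA+\Phi X$, where
\begin{equation}\label{eq:geod}
q=-\tanh\a t,\qquad \Phi=1/\cosh\a t,\qquad \dot q=-\a\Phi^2,\qquad \dot\Phi=\a q\Phi .
\end{equation}
We denote by $R$ its Jacobi operator restricted to $\tn$. The covariant derivative of $R$ is $R'=\dot R+\Phi[K_X,R]$. The hyperbolic plane
tangent to $A$ and $X$ contributes only constants to the Ledger conditions.

In this subsection we scale the metric so that the largest root is $1$, and take $X=Z$, a unit vector in $\n_1$. Then $L_Z=0$. Writing
$J=J_Z$ and $x=\Phi^2$, we get from \eqref{eq:R}
\begin{equation}\label{eq:RZ}
-R=q^2D^2+xD-\tfrac14xJ^tJ-\tfrac12q\Phi[D,J],\qquad R'=\dot R-\tfrac12\Phi[J,R].
\end{equation}
As $J\n_\b\subset\n_{1-\b}$, the space $\tn$ is an orthogonal sum of subspaces invariant under $D$ and $J$, which we call \emph{blocks}, of two kinds:
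\begin{itemize}
\item \emph{lines}, on which $J=0$ and $D=\b\in(0,1]$;
\item \emph{planes}, on which $D$ has the eigenvalues $\frac12(1\pm\delta)$, $0\le\delta<1$, and $J^tJ=y\,\id$, $y>0$. For a plane we put $d=\delta^2$.
\end{itemize}
On each block the traces of $R^2$ and of $-32R^3+9R'^2$ turn out to be polynomials in $x$. Let $a_i$ and $b_i$, respectively, be their coefficients of $x^i$, and set
\[
F=\tfrac23(b_1+b_2)-8a_1-16a_2,\qquad \tilde F=\tfrac23b_2-24a_2 .
\]
If $G$ is harmonic to order $6$, then by \eqref{eq:ledger} the sums over all blocks satisfy
\begin{equation}\label{eq:sum}
\sum F=0,\qquad \sum\tilde F=0 .
\end{equation}

\begin{lemma}\label{l:blocks} On a line,
\[
F=8\b^2(1-\b)(1-3\b+8\b^2),\qquad \tilde F=64\b^4(1-\b)^2 .
\]
On a plane,
\begin{align*}
F&=3(1-d)(y-1)^2+d\bigl(9(1-d)-(2+6d)y\bigr),\\
\tilde F&=2(1+d)(1-d)^2+(2-3d)y^2-4(1-3d+3d^2)y .
\end{align*}
\end{lemma}

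\begin{proof}
We use $q^2=1-x$, $\dot x=2qx$ and $\frac{d}{dt}(q\Phi)=\Phi(1-2x)$. On a line, put $s=\b^2$ and $p=\b(1-\b)$. Then $-R=s+px$ and $-R'=2pqx$, so
\[
a_1=2sp,\qquad a_2=p^2,\qquad b_1=96s^2p,\qquad b_2=96sp^2+36p^2 .
\]
Hence $F=64sp(s+p)-16sp+8p^2$ and $\tilde F=64sp^2$, as stated.

On a plane, choose an orthonormal basis in which $D=\frac12(I+\delta\sigma)$ and $J=\sqrt y\,\jmath$, where
$\sigma=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ and
$\jmath=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. The matrices $\sigma$ and $\tau=\sigma\jmath$ are anticommuting
involutions, with $[\jmath,\sigma]=-2\tau$ and $[\jmath,\tau]=2\sigma$. Put $s=\frac14(1+d)$ and $p=\frac14(1-d-y)$. Then \eqref{eq:RZ} reads
\[
-R=(s+px)I+\tfrac12\delta(\sigma-\sqrt y\,q\Phi\,\tau),\qquad
-R'=2pqx\,I+\delta x(\tfrac12yq\,\sigma+\sqrt y\,\Phi\,\tau).
\]
With $\rho=\frac14d(1+yx-yx^2)$, it follows that
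\begin{gather*}
\Tr R^2=2(s+px)^2+2\rho,\qquad -\Tr R^3=2(s+px)^3+6(s+px)\rho,\\
\Tr R'^2=(8p^2+\tfrac12dy^2)x^2(1-x)+2dyx^3 .
\end{gather*}
Therefore
\begin{align*}
a_1&=4sp+\tfrac12dy,& b_1&=192s^2p+48d(p+sy),\\
a_2&=2p^2-\tfrac12dy,& b_2&=192sp^2+72p^2+48dy(p-s)+\tfrac92dy^2 .
\end{align*}
Since $s+p=\frac14(2-y)$ and $p-s=-\frac14(y+2d)$, we obtain
\begin{align*}
F&=32sp(1-y)+16p^2+32dp(1+y)+3dy^2+4dy\\
 &=3(1-d)y^2-(6-4d+6d^2)y+3(1-d)(1+3d),\\
\tilde F&=2(1+d)(1-d-y)^2-5dy^2-16d^2y+12dy .
\end{align*}
These are the stated expressions.
\end{proof}

\begin{lemma}\label{l:rankone}
If $r=1$, and $G$ has nonpositive curvature and is harmonic to order $6$, then $G$ is a Damek-Ricci space.
\end{lemma}

\begin{proof}
On a line $F\ge0$, with equality only for $\b=1$. At $t=0$, formula \eqref{eq:RZ} and the sign of the curvature give $J^tJ\le4D$. So on a
plane $y\le2(1-\delta)$, and
\[
F\ge3(1-d)(y-1)^2+d(1-\delta)(5+9\delta-12\delta^2).
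\]
The last factor is positive on $[0,1]$. Hence $F\ge0$, with equality only for $\delta=0$, $y=1$. By \eqref{eq:sum}, equality holds on every
block. Thus $\n=\n_{1/2}\oplus\n_1$ and $J_Z^2=-\id$ on $\n_{1/2}$, for every unit vector $Z\in\n_1$.
\end{proof}

As a check, consider the configuration which is excluded last in \cite[Lemma 8]{N}: a line with $\b=\frac13$ and a plane with $\delta=\frac13$,
$y=\frac43$. The sums of $a_1$, $a_2$ and $b_1$ over these two blocks vanish, and the sum of $F$ is $\frac{320}{243}$. This agrees with the Taylor
expansion given there. It also shows that the second Ledger condition along these geodesics alone would not suffice.

\subsection{Higher rank}\label{ss:higher}

In Lemmas~\ref{l:Ezero}--\ref{l:symmetric} we assume that $r\ge2$, and that $G$ has nonpositive curvature and is harmonic to order $4$.

The function $\cos^4\phi+\sin^4\phi$ is not constant. As $\Tr R_X^2$ is a positive constant, it follows that $G$ is not a Riemannian product.
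For the same reason, applied to $P_4$,
\begin{equation}\label{eq:conn}
\text{for every root $\a$ there is a root $\b\nparallel\a$ with $\<\a,\b\>\ne0$.}
\end{equation}

\begin{lemma}\label{l:Ezero}
If $X\in\n_\a$ and $\b\nparallel\a$, then $E_X=0$ on $\n_\b$.
\end{lemma}

\begin{proof}
Let $Y\in\n_\b$, and choose $A\in\ag$ with $\<\b,A\>=0\ne\<\a,A\>$. The vector $S_XY$ lies in $\n_{\b+\a}+\n_{\b-\a}+\n_{\a-\b}$, where $D_A$ is
invertible. Take $Z$ in this subspace with $D_AZ=-S_XY$. By \eqref{eq:R},
\[
\<R_{A+\varepsilon X}(Y+\varepsilon Z),Y+\varepsilon Z\>=\tfrac12\varepsilon^2\<E_XY,Y\>+O(\varepsilon^3).
\]
So $E_X\le0$ on $\n_\b$.

For any two roots, let $e(\a,\b)$ be the sum of $e_X(\b)$ over an orthonormal basis of $\n_\a$. By \eqref{eq:E}, $e(\a,\b)=e(\b,\a)$. Take the
inner product of the identity in assertion 3 of Lemma~\ref{l:facts} with $\a/\|\a\|$, sum over the bases of all $\n_\a$, and symmetrize. We get
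\[
0=\sum_{\a,\b}e(\a,\b)\Bigl\<\b-\a,\frac{\b}{\|\b\|}-\frac{\a}{\|\a\|}\Bigr\>
=\sum_{\a,\b}e(\a,\b)(\|\a\|+\|\b\|)(1-\cos\angle(\a,\b)).
\]
Proportional roots point the same way by (iii), so they contribute nothing. All the other terms are nonpositive, hence zero.
\end{proof}

We now double $\g$. Let $\hg=\theta\n\oplus\ag\oplus\n$, where $\theta\n$ is a copy of $\n$, and $\theta$ is the involution which interchanges the two
copies and is $-\id$ on $\ag$. Extend the bracket of $\g$ to a skew-symmetric bracket on $\hg$, having $\theta$ as an automorphism, by
\begin{equation}\label{eq:bracket}
[\theta X,Y]=-L_X^tY+\theta L_Y^tX+2\sum_\b\<X_\b,Y_\b\>\b,\qquad X,Y\in\n .
\end{equation}
The Jacobi identity need not hold. The bracket is graded, with $\n_\b$ of weight $\b$ and $\theta\n_\b$ of weight $-\b$.

Give $\hg$ the inner product for which the three summands are orthogonal, $\theta$ is an isometry, and which equals the original one on $\n$ and half of
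it on $\ag$. From \eqref{eq:bracket}, $\ad_u^t=-\ad_{\theta u}$ for all $u\in\hg$. It follows that the forms
\[
f(u,v,w)=\<[u,v],\theta w\>,\qquad \cJ(u,v,w,z)=\<[u,[v,w]]+[v,[w,u]]+[w,[u,v]],\theta z\>
\]
are alternating and $\theta$-invariant, and that $\cJ(u,\cdot,\cdot,\cdot)=\ad_u\cdot f$, for the natural action of endomorphisms on forms. The form $\cJ$
vanishes if one argument lies in $\ag$, or three lie in $\n$, or three lie in $\theta\n$. On weight vectors it vanishes unless the weights add up to zero.

\begin{lemma}\label{l:jacobi}
\emph{1.} If $X\in\n_\a$ and $u$ has a weight not proportional to $\a$, then $\cJ(X,\theta X,u,\cdot)=0$.

\emph{2.} If $u_1,\dots,u_4$ are weight vectors with $\cJ(u_1,\dots,u_4)\ne0$, then their weights split into two pairs of proportional ones.
\end{lemma}

\begin{proof}
1. Let $\|X\|=1$, and let $W\subset\hg$ be the sum of the weight spaces whose weights are not proportional to $\a$. It is invariant under $\ad_X$ and
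$\ad_X^t=-\ad_{\theta X}$. For $Y\in W\cap\n$, equations \eqref{eq:bracket} and \eqref{eq:rel} give
\[
[\ad_X,\ad_X^t]Y=(LL^t-L^tL-J^2)Y=(E_X+2D_\a)Y .
\]
Using Lemma~\ref{l:Ezero}, and then applying $\theta$, we obtain
\begin{equation}\label{eq:sl2}
[\ad_X,\ad_X^t]=2\ad_\a\quad\text{on }W .
\end{equation}
As $[\theta X,X]=2\a$, this is assertion 1.

2. Choose $A_1\in\ag$ so that the function $\nu(\b)=\<\b,A_1\>/\<\b,A_0\>$ takes different values at nonproportional roots. Note that $\nu(-\b)=\nu(\b)$.
For a vector $u$ of nonzero weight $\b$ write $\nu(u)=\nu(\b)$.

Keep $X$ and $W$ as above, and let $A=A_1-\nu(\a)A_0$. The eigenvalue of $\ad_A$ on the weight space of $\b$ is $\<\b,A_0\>(\nu(\b)-\nu(\a))$. So
$W=W^+\oplus W^-$, the sums of the positive and of the negative eigenspaces. Both are invariant under $\ad_X$ and $\ad_X^t$, and $\theta W^+=W^-$. Let $f_0$ be the
restriction of $f$ to $W^+\times W^+\times W^-$. It is annihilated by $\ad_\a$, and so $\|\ad_X\cdot f_0\|=\|\ad_X^t\cdot f_0\|$ by \eqref{eq:sl2}. Applying $\theta$ to
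the right hand side, we see that the restrictions of $\cJ(X,\cdot,\cdot,\cdot)$ to $W^+\times W^+\times W^-$ and to $W^-\times W^-\times W^+$ have the same norm.

Fix a $\theta$-invariant orthonormal basis of $\n\oplus\theta\n$ consisting of weight vectors, and let $X$ be one of its elements in $\n$. Suppose that
$\cJ(X,u,v,w)\ne0$ for basis vectors $u,v,w$. The eigenvalues of $\ad_A$ at $u,v,w$ add up to zero. Exactly two of these vectors lie in $\theta\n$, so the product of the
eigenvalues has the sign of $(\nu(u)-\nu(X))(\nu(v)-\nu(X))(\nu(w)-\nu(X))$. The equality of norms therefore says that
\[
\sum_{u,v,w}\cJ(X,u,v,w)^2\,\sgn\bigl((\nu(u)-\nu(X))(\nu(v)-\nu(X))(\nu(w)-\nu(X))\bigr)=0 .
\]
By $\theta$-invariance, the same holds for the basis vectors $X\in\theta\n$. Multiply by $\nu(X)$, sum over $X$ and symmetrize. With $\nu_i=\nu(u_i)$, we get
\[
\sum_{u_1,\dots,u_4}\cJ(u_1,\dots,u_4)^2\,\omega=0,\qquad \omega=\sum_{i=1}^4\nu_i\,\sgn\prod_{j\ne i}(\nu_j-\nu_i).
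\]
In a term with $\cJ\ne0$ the weights add up to zero, so if three of the $\nu_i$ coincide, then all four do. Labelling them so that $\nu_1\le\nu_2\le\nu_3\le\nu_4$, we then
find in every case that $\omega=(\nu_1-\nu_2)+(\nu_3-\nu_4)\le0$. Hence $\nu_1=\nu_2$ and $\nu_3=\nu_4$ whenever $\cJ\neq0$.
\end{proof}

\begin{lemma}\label{l:symmetric}
The manifold $G$ is an irreducible symmetric space of rank at least two.
\end{lemma}

\begin{proof}
We view $\nabla_X$ as an element of $\mathfrak{so}(\g)$. For $X,Y\in\n$ put
\[
X*Y=[X,Y]-L_X^tY+L_Y^tX,\qquad \Omega(X,Y)=[\nabla_X,\nabla_Y]-\tfrac12\nabla_{X*Y}.
\]
The map $\iota(A+Y)=2A+Y-\theta Y$ is a homothety of $\g$ onto the $(-1)$-eigenspace of $\theta$. By \eqref{eq:nabla} and \eqref{eq:bracket},
\[
[X+\theta X,\iota U]=2\iota(\nabla_XU),\qquad [X+\theta X,Y+\theta Y]=X*Y+\theta(X*Y).
\]
So $\<\Omega(X,Y)U,Z\>$ is a fixed nonzero multiple of $\cJ(X+\theta X,Y+\theta Y,\iota U,\iota Z)$. In particular, $\Omega(X,Y)\ag=0$.

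Let $X\in\n_\a$ and $Y\in\n_\b$ with $\a\nparallel\b$, and let $U,Z$ be root vectors. By assertion 2 of Lemma~\ref{l:jacobi}, this value of $\cJ$ can be nonzero only if,
up to interchanging $U$ and $Z$, we have $U\in\n_\a$ and $Z\in\n_\b$. In that case it equals
\[
2\cJ(X,Y,\theta U,\theta Z)+2\cJ(U,Y,\theta X,\theta Z),
\]
which vanishes by polarizing assertion 1 of the same lemma. Thus
\begin{equation}\label{eq:comm}
[\nabla_X,\nabla_Y]=\tfrac12\nabla_{X*Y}\qquad\text{for }X\in\n_\a,\ Y\in\n_\b,\ \a\nparallel\b .
\end{equation}

Let $\kg_0=\{\nabla_X:X\in\n\}$ and $\mg=\{\psi\in\mathfrak{so}(\g):\psi\ag=0,\ [\psi,\kg_0]\subset\kg_0\}$. We claim that $\psi=\Omega(X,X')$ lies in $\mg$ when $X\in\n_\a$ and
$X'\in\n_{\a'}$, $\a\parallel\a'$. Denote by $\wg$ the sum of the $\n_\b$ with $\b\nparallel\a$, and by $\mathfrak s$ the space of all $Y\in\n$ with $[\psi,\nabla_Y]\in\kg_0$. We have to show
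that $\mathfrak s=\n$.

By \eqref{eq:comm}, the space $\{\nabla_Y:Y\in\wg\}$ is normalized by $\nabla_X$, $\nabla_{X'}$ and $\nabla_{X*X'}$, so $\wg\subset\mathfrak s$. Let $Y\in\n_\b\subset\wg$ and
$[\psi,\nabla_Y]=\nabla_{\hat Y}$. Applying both sides to $A\in\ag$ gives $D_A\hat Y=\<\b,A\>\psi Y$. Taking $A\perp\b$, we see that all the root components of $\hat Y$ have roots proportional to $\b$.
Now \eqref{eq:comm} and the Jacobi identity in $\mathfrak{so}(\g)$ show that $Y*Y'\in\mathfrak s$ for all root vectors $Y,Y'\in\wg$ with nonproportional roots.

Each such $Y*Y'$ has at most one root component outside $\wg$. So these vectors, together with $\wg$, span a subspace of $\mathfrak s$ which is the sum of its intersections with the root
spaces. If this subspace were not $\n$, it would be orthogonal to a unit vector $Z\in\n_\gamma$, $\gamma\parallel\a$. Then $\<[Y,Y'],Z\>=\<[Y,Z],Y'\>=0$ for all $Y,Y'\in\wg$ (for root
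vectors with proportional roots this is automatic). Hence $J_Z$, $L_Z$ and $L_Z^t$, which preserve $\wg$, vanish on it. So $E_Z=-2D_\gamma$ on $\wg$, and Lemma~\ref{l:Ezero} contradicts
\eqref{eq:conn}. This proves the claim.

It follows that $[\kg_0,\kg_0]\subset\kg_0+\mg$. As $\mg$ is a subalgebra normalizing $\kg_0$, the sum $\kg=\kg_0+\mg$ is a Lie algebra. The connection form of a left invariant orthonormal frame takes
values in $\kg$, and so $\kg$ contains the holonomy algebra. For $A\in\ag$ we have $\kg A\subset\n$, and $\dim\n\le n-2$. Hence the holonomy group is not transitive on the unit sphere. By the theorem of
Berger and Simons \cite{Si}, an irreducible manifold with this property is locally symmetric of rank at least two.
\end{proof}

The next lemma belongs to the circle of results of \cite{CGW}; we include a short proof.

\begin{lemma}\label{l:list}
An irreducible symmetric space of noncompact type and of rank $r\ge2$ is harmonic to order $6$ if and only if it is one of the spaces \eqref{eq:e8}. It is never harmonic to order $8$.
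\end{lemma}

\begin{proof}
Here $\Delta$ is a system of positive restricted roots; their multiplicities are listed in \cite[Ch.~X]{Hel}. Every tangent vector is congruent to a vector of $\ag$. So the space is harmonic to order
$2k$ exactly when $P_2,\dots,P_{2k}$ are \emph{radial}, that is, $P_{2j}(A)=c_{2j}\|A\|^{2j}$.

Scale so that a longest root $\a$ has length one, take a unit vector $A\perp\a$, and put $\xi=\<\b,\a\>$, $\eta=\<\b,A\>$. Every root satisfies $\xi^2(\xi^2-\frac14)\eta^2=0$. Denote by $[\,\cdot\,]$ the sum
over $\b\in\Delta$ with the weights $n_\b$. Radiality of $P_4$, $P_6$ and $P_8$ gives, respectively,
\[
[\xi^2\eta^2]=\tfrac13c_4;\qquad [\xi^4\eta^2]=[\xi^2\eta^4]=\tfrac15c_6;\qquad [\xi^6\eta^2]=\tfrac17c_8,\quad[\xi^4\eta^4]=\tfrac3{35}c_8 .
\]
At order $8$ we would get $\frac17c_8=\frac1{20}c_6=\frac3{35}c_8$, which is impossible.

At order $6$ we get $12c_6=5c_4$. If $v$ is the total multiplicity of the roots with $|\xi|=\frac12$, then $c_{2j}=n_\a+4^{-j}v$, and so $v=56n_\a$. The ratio $v/n_\a$ is $2,4,20,32,56$ for the types
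$A_2,G_2,E_6,E_7,E_8$, in which all multiplicities are equal. For $F_4$ it is $8+6\mu$, where $\mu$ is the ratio of the multiplicities of short and long roots. Among these types, only $E_8$, and $F_4$ with $\mu=8$, remain.
They correspond to the spaces \eqref{eq:e8}.

For the classical types, use the standard coordinates $x_i$ and their power sums $\pi_j$. For $A_r$ with $r\ge3$, the polynomial $P_4$ is a multiple of $(r+1)\pi_4+3\pi_2^2$, which is not radial. For the types $B,C,D,BC$, let
$\mu_1>0$, $\mu_2$, $\mu_3$ be the multiplicities of $x_i\pm x_j$, $x_i$, $2x_i$. Then
\begin{align*}
P_4&=((2r-8)\mu_1+\mu_2+16\mu_3)\pi_4+6\mu_1\pi_2^2,\\
P_6&=((2r-32)\mu_1+\mu_2+64\mu_3)\pi_6+30\mu_1\pi_2\pi_4 .
\end{align*}
If $r\ge3$, then $\pi_2,\pi_4,\pi_6$ are algebraically independent, and $P_6$ is not radial. If $r=2$, then $2\pi_6=3\pi_2\pi_4-\pi_2^3$, and radiality means that $\mu_2+16\mu_3=4\mu_1$ and $\mu_2+64\mu_3=8\mu_1$. This gives
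$\mu_1=12\mu_3$, which does not occur.

Conversely, for each space \eqref{eq:e8}, $P_{2j}$ is a multiple of the restriction to $\ag$ of the corresponding polynomial of the root system $E_8$. The Weyl group of $E_8$ has no basic invariants of degrees between $2$ and $8$.
So $P_2$, $P_4$ and $P_6$ are radial.
\end{proof}

Theorem~\ref{t:1} follows from Lemmas~\ref{l:rankone}, \ref{l:symmetric} and~\ref{l:list}, since flat and Damek-Ricci spaces are harmonic.

\subsection{The eigenvalue set without a curvature assumption}\label{ss:general}

In this subsection $G$ is harmonic to order $2k$, where $k=\max(3,n-2)$, and nothing is assumed about the sectional curvature.

\begin{lemma}\label{l:traces}
The rank is one, and $e_X(\b)=0$ for all unit vectors $X\in\n_\a$ and all roots $\b\ne\a$.
\end{lemma}

\begin{proof}
Suppose that $r\ge2$, so that $|\Delta|\le n-2\le k$. Take $A_1\perp A_0$ with $\|A_1\|=\|A_0\|$, and put $w_\b=\<\b,A_0+iA_1\>^2\ne0$. By assertion 2 of Lemma~\ref{l:facts}, $\sum n_\b w_\b^j=0$ for $j=1,\dots,k$. After
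collecting equal $w_\b$, this contradicts the nonvanishing of the Vandermonde determinant. So $r=1$.

Consider the geodesic \eqref{eq:geod}, and drop the subscript $X$. By \eqref{eq:R}, $R=-T^tT+\frac12\Phi^2E$, where $T=qD+\Phi S$. Let $\hat K=K+J$, a skew-symmetric operator. The relations \eqref{eq:rel} give
\[
\hat KD-DK=-\a S,\qquad \hat KS-SK=\tfrac12([L,L^t]+J^tJ)=\tfrac12E+\a D .
\]
Hence $\dot T+\Phi(\hat KT-TK)=\frac12\Phi^2E$, and therefore
\[
R'=\dot R+\Phi[K,R]=-\tfrac12\Phi^2(T^tE+ET)+\a q\Phi^2E+\tfrac12\Phi^3[K,E].
\]
As $t\to-\infty$ we have $\Phi\to0$ and $q=\sqrt{1-\Phi^2}$. So $R=-D^2+O(\Phi)$, and the covariant derivatives of $R$ satisfy
\[
R^{(i)}=(2\a)^{i-1}\Phi^2(\a-D)E+O(\Phi^3),\qquad i\ge1 .
\]

By Ledger's recursion \cite[Ch.~6]{B}, the coefficient of $t^{2l}$ in $\log(t^{1-n}V)$ is a universal linear combination of the traces of products $R^{(i_1)}\cdots R^{(i_m)}$ with $\sum(i_j+2)=2l$. The trace of $R^l$ enters with a nonzero
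coefficient, as the case of constant curvature shows. For $l\le k$ this combination is constant along the geodesic. Differentiate it. The terms with two differentiated factors are $O(\Phi^4)$. The others are multiples of
$\Tr R^jR^{(2l-1-2j)}$, $0\le j\le l-1$, and the one with $j=l-1$ has a nonzero coefficient. Comparing the coefficients of $\Phi^2$, we get by induction on $l$
\[
\sum_{\b\ne\a}\b^{2j}(\a-\b)\,e_X(\b)=\Tr D^{2j}(\a-D)E=0,\qquad j=0,\dots,k-1 .
\]
The sum has at most $n-2\le k$ terms, so they all vanish.
\end{proof}

\begin{lemma}\label{l:seven}
Up to scaling, $\Delta=\{1,2,\dots,N\}$ with $N\le7$.
\end{lemma}

\begin{proof}
For $\a,\b>0$ put $m_\a=\a n_\a$ and $C(\a,\b)=\sum\|[X,Y]\|^2$, where $X$ and $Y$ run through orthonormal bases of $\n_\a$ and $\n_\b$; here $\n_\a=0$ if $\a\notin\Delta$. By \eqref{eq:E} and Lemma~\ref{l:traces},
$C(\a,\b-\a)=C(\a,\b)+2m_\a m_\b$ whenever $\b>\a$. Thus $C(\a,\b)=2m_\a\sum_{j\ge1}m_{\b+j\a}$. Since $C$ is symmetric,
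\begin{equation}\label{eq:m}
m_\a\sum_{j\ge1}m_{\b+j\a}=m_\b\sum_{j\ge1}m_{\a+j\b}\qquad\text{for all }\a,\b>0 .
\end{equation}
Scale so that the smallest root is $1$. If $\gamma>1$ is a root, then \eqref{eq:m} with $(\a,\b)=(1,\gamma-1)$ shows that $\gamma-1$ is also a root. So $\Delta=\{1,\dots,N\}$. Taking $\a+\b=N$ gives $m_i=m_{N-i}$ for $0<i<N$. Put $m_0=m_N$.

Assume that $N\ge8$. For $1\le i<l\le4$, equation \eqref{eq:m} with $(\a,\b)=(i,N-l)$ reads
\[
m_i(m_{l-i}+m_{l-2i}+\dots)=m_l\,m_{l-i},
\]
the sum being taken over nonnegative indices. The choices $(i,l)=(1,2),(1,3),(2,4),(1,4)$ give in turn
\[
m_2=m_1+m_0,\qquad m_3=2m_1,\qquad m_4=m_2+m_0,\qquad m_4=m_1+m_2 .
\]
After dividing all the $m_i$ by $m_0$, we have $m_0=m_1=1$ and $m_2=m_3=2$. Let $\Sigma=\sum_{i\ge4}m_i$. Equation \eqref{eq:m} with $(\a,\b)=(1,2),(1,3),(2,3)$ yields
\[
m_5+m_7+\dots=\tfrac12\Sigma-1,\qquad m_4+m_7+\dots=\tfrac12\Sigma,\qquad m_5+m_8+\dots=m_5+m_7+\dotsb
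\]
(the indices increase by $2$ in the first and the last of these four sums, and by $3$ in the other two). Hence $m_6+m_9+m_{12}+\dots=1$. One of the numbers $N-2$, $N-1$, $N$ is divisible by $3$. It is not $N-2$, as $m_{N-2}=2$. So it is at least $9$, and the
corresponding term equals $1$. This contradicts $m_6>0$.
\end{proof}

\begin{lemma}\label{l:final}
The manifold $G$ is a Damek-Ricci space.
\end{lemma}

\begin{proof}
We return to the normalization and the blocks of Subsection~\ref{ss:rankone}. By Lemma~\ref{l:seven}, every plane has $\delta\le\frac57$. By Lemma~\ref{l:traces},
\begin{equation}\label{eq:balance}
\Tr(J^tJ)_{|\n_\b}=2\b n_\b\qquad\text{for all roots }\b<1 .
\end{equation}
In Lemma~\ref{l:blocks}, the term $2(1+d)(1-d)^2$ is the sum of $64\b^4(1-\b)^2$ over the two eigenvalues $\b=\frac12(1\pm\delta)$ of the plane. Therefore
\[
\sum\tilde F=\sum_{\b\in\Delta}64n_\b\b^4(1-\b)^2+\sum_{\text{planes}}\bigl((2-3d)y^2-4(1-3d+3d^2)y\bigr).
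\]
By \eqref{eq:balance}, the first sum equals $\sum_\b32\b^3(1-\b)^2\Tr(J^tJ)_{|\n_\b}=\sum_{\text{planes}}2(1-d)^2y$. So \eqref{eq:sum} becomes
\begin{equation}\label{eq:last}
\sum_{\text{planes}}\bigl((2-3d)y^2-(2-8d+10d^2)y\bigr)=0 .
\end{equation}
Fix $\delta$, and apply the Cauchy-Schwarz inequality to the eigenvalues of $J^tJ$ on $\n_\b$, $\b=\frac12(1+\delta)$. Together with \eqref{eq:balance}, it gives $\sum y^2\ge(1+\delta)\sum y$, where the sums are over the planes with this $\delta$.
Equality holds only if $J^tJ=2\b\,\id$ on $\n_\b$. As $2-3d>0$, these planes contribute to \eqref{eq:last} at least
\[
\delta\,(2+5\delta-3\delta^2-10\delta^3)\sum y .
\]
The cubic is concave for $\delta\ge0$, and equals $2$ at $0$ and $\frac{136}{343}$ at $\frac57$. So it is positive on $[0,\frac57]$. Hence all planes have $\delta=0$, and $J^tJ=\id$ on $\n_{1/2}$. By \eqref{eq:balance}, every root $\b<1$ occurs in some plane.
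Thus $\Delta\subset\{\frac12,1\}$, and $J_Z^2=-\id$ on $\n_{1/2}$ for every unit vector $Z\in\n_1$.
\end{proof}

This proves Theorem~\ref{t:2}.

\end{document}
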